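\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\vp}{\boldsymbol\varpi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
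\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A sharp hyperbola method for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P21 (11N37, 11G50, 14G05, 14M25)}
\keywords{Hyperbola method, polytopes, discrepancy, toric varieties.}

\begin{abstract}
We determine, for every polytope, the exact order of the error term in the hyperbola method of Pieropan and Schindler. Under the additional hypotheses of Blomer and Br\"udern we prove an asymptotic formula with a full polynomial in $\log B$ and a power saving, again for every polytope and with no condition on its maximal face. We also determine exactly which of those hypotheses are needed. As an application we obtain power savings for points of bounded height on certain subvarieties of toric varieties.
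\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When points of bounded height on a subvariety of a toric variety are counted on a universal torsor, one is led to sums
\[
S^f(B)=\sum_{\substack{\by\in\N^s\\ \prod_i y_i^{\alpha_{i,q}}\le B\ \forall q\in\cK}}f(\by).
\]
Here $s\ge2$, the set $\cK$ is finite, $\alpha_{i,q}\ge0$, and $f:\N^s\to\R_{\ge0}$. Tools such as the circle method evaluate $f$ on boxes, and the hyperbola method is the passage from boxes to $S^f(B)$.

Blomer and Br\"udern \cite[Theorem 2.1]{BB} treat the single inequality $y_1\cdots y_s\le B$ and save a power of $B$; variants are due to Schindler \cite{Sch} and Mignot \cite{Mig}. Pieropan and Schindler \cite[Theorem 1.1]{PS1} allow any number of inequalities and assume less about $f$. They obtain only the leading term, and need a hypothesis on an associated polytope. In this paper we find the best possible error term under their assumption on $f$, and we extend the theorem of Blomer and Br\"udern to all polytopes.

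Fix $\varpi_1,\dots,\varpi_s>0$ and $0<\Delta<\min\{1,\varpi_1,\dots,\varpi_s\}$. The upper bound on $\Delta$ is the normalization used in \cite{BB}, and can be arranged by decreasing $\Delta$. The assumption of \cite{PS1} is the following.

\smallskip
\noindent\emph{Property I.} There are $0\le C_{f,M}\le C_{f,E}$ such that for all real $B_1,\dots,B_s\ge1$,
\[
\Big|\sum_{y_i\le B_i\ \forall i}f(\by)-C_{f,M}\prod_iB_i^{\varpi_i}\Big|\le C_{f,E}\,(\min_iB_i)^{-\Delta}\prod_iB_i^{\varpi_i}.
\]

Put $\ell_q(\bu)=\sum_i\alpha_{i,q}u_i$ and
\[
\cP=\{\bu\in\R_{\ge0}^s:\ell_q(\bu)\le1\ \forall q\in\cK\}.
\]
This is the polytope of \cite{PS1}, up to the substitution $t_i=\varpi_iu_i$. We assume that $\cP$ is bounded, so that $S^f(B)$ is a finite sum, and we discard redundant inequalities from $\cK$. Let $a$ be the maximum of $\vp\cdot\bu$ on $\cP$, let $F$ be the face on which it is attained, and let $k=\dim F$. If $F$ lies in no coordinate hyperplane, \cite[Theorem 1.1]{PS1} states that
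\begin{equation}\label{eq:PS}
S^f(B)=(s-1-k)!\,C_{f,M}c_\cP B^a(\log B)^k+O\big(C_{f,E}B^a(\log B)^{k-1}(\log\log B)^s\big)
\end{equation}
for a certain $c_\cP>0$. We use instead the main term $C_{f,M}V(B)$, where
\[
V(B)=\vol\Big\{\bz\in\R_{>0}^s:\prod_i\max\{1,z_i\}^{\alpha_{i,q}/\varpi_i}\le B\ \ \forall q\in\cK\Big\}.
\]
By Lemma \ref{lem:V}, this volume is a linear combination of finitely many functions $B^c(\log B)^j$.

The error term is governed by finitely many linear programs. Write $\supp\ell_q=\{i:\alpha_{i,q}>0\}$, and for $\cM\subseteq\cK$ let $\cP_\cM=\{\bu\in\cP:\ell_q(\bu)=1\ \forall q\in\cM\}$. We call a nonempty set $\cM$ \emph{separated} if
\begin{itemize}
\item the sets $\supp\ell_q$, $q\in\cM$, are pairwise disjoint and have the same cardinality $m(\cM)$, and $|\cM|=1$ in case $m(\cM)=1$;
\item some $\bu\in\cP_\cM$ has positive coordinates and satisfies $\ell_q(\bu)<1$ for all $q\notin\cM$.
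\end{itemize}
Every singleton is separated, since no inequality is redundant. For separated $\cM$ and $1\le i\le s$ put
\begin{gather*}
\phi_{\cM,i}(\bu)=\vp\cdot\bu-\frac{\Delta u_i}{m(\cM)},\qquad b=\max_{\cM,i}\ \max_{\bu\in\cP_\cM}\phi_{\cM,i}(\bu),\\
G_{\cM,i}=\{\bu\in\cP_\cM:\phi_{\cM,i}(\bu)=b\},\qquad \kappa=\max\big(\dim G_{\cM,i}+|\cM|-1\big).
\end{gather*}
The last maximum is over the pairs $(\cM,i)$ such that $G_{\cM,i}\neq\emptyset$ and either $|\cM|=1$ or $G_{\cM,i}\not\subseteq\{u_i=0\}$. Such pairs exist, because $G_{\cM,i}\subseteq G_{\{q\},i}$ for $q\in\cM$.

\begin{theorem}\label{thm:I}
If $f:\N^s\to\R_{\ge0}$ satisfies Property I, then for $B\ge3$
\[
S^f(B)=C_{f,M}V(B)+O\big(C_{f,E}B^b(\log B)^\kappa\big).
\]
For every choice of $\cP$, $\vp$ and $\Delta$ there is a function $f$ satisfying Property I with $C_{f,M}=1$ for which $O$ cannot be replaced by $o$.
\end{theorem}

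For $J\subseteq\{1,\dots,s\}$ let $F_J=\{\bu\in F:u_i=0\ \forall i\in J\}$.

\begin{cor}\label{cor:I}
If $F$ meets no coordinate hyperplane, then $b<a$. Otherwise $b=a$ and $\kappa=\max_i\dim F_{\{i\}}$. In particular, if $F$ lies in no coordinate hyperplane, then \eqref{eq:PS} holds without the factor $(\log\log B)^s$.
\end{cor}

Thus Property I gives a power saving if and only if $F$ avoids the coordinate hyperplanes. For example, let all $\varpi_i=1$. For the region $y_1\cdots y_s\le B$ the optimal error is $B(\log B)^{s-2}$. For the region $\max\{y_1^2y_2,\,y_1y_2^2,\,y_3^2y_4,\,y_3y_4^2\}\le B$ we find
\[
S^f(B)=9C_{f,M}B^{4/3}+O\big(C_{f,E}B^{4/3-\Delta/6}\log B\big),
\]
and even the logarithm is necessary.

To go further one must know something about $f$ when some variables are fixed. Let $C_f,D\ge0$, let $J$ be a proper subset of $\{1,\dots,s\}$, and write $\by_J=(y_i)_{i\in J}$ and $\langle\by_J\rangle=\prod_{i\in J}y_i$.

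\smallskip
\noindent\emph{Property 0.} For all $B_i\ge1$ we have $\sum_{y_i\le B_i\,\forall i}f(\by)\le C_f\prod_iB_i^{\varpi_i}$.

\smallskip
\noindent\emph{Property II$_J$.} There is $c_J:\N^J\to\R_{\ge0}$ such that for all $\by_J$ and all $B_i\ge1$,
\[
\Big|\sum_{y_i\le B_i\ \forall i\notin J}f(\by)-c_J(\by_J)\prod_{i\notin J}B_i^{\varpi_i}\Big|\le C_f\langle\by_J\rangle^D(\min_{i\notin J}B_i)^{-\Delta}\prod_{i\notin J}B_i^{\varpi_i}.
\]

Properties 0 and II$_\emptyset$ together amount to Property I. Blomer and Br\"udern assume II$_J$ for all $J$. (They require it only when $\by_J$ is bounded by a fixed power of $\prod_{i\notin J}B_i$. In the remaining range it follows from Property 0 after enlarging $D$.) Put
\[
Z(\bu)=\{i:u_i=0\},\qquad \cZ=\{Z(\bu):\bu\in F\}.
\]
Taking midpoints shows that $\cZ$ is closed under intersection. Let $J_0$ be its smallest element.

\begin{theorem}\label{thm:II}
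Let $\cJ$ be a set of proper subsets of $\{1,\dots,s\}$. Let $f:\N^s\to\R_{\ge0}$ satisfy Property 0, and Property II$_J$ for all $J\in\cJ$. Then there is a polynomial $Q_f$ of degree at most $k$ such that the following holds for $B\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cZ\subseteq\cJ$, then for some $\eta>0$ depending only on $\cP,\vp,\Delta,D$,
\[
S^f(B)=B^aQ_f(\log B)+O(C_fB^{a-\eta}).
\]
\item If $\cZ\not\subseteq\cJ$ and $d=\max\{\dim F_J:J\in\cZ\smallsetminus\cJ\}$, then
\[
S^f(B)=B^aQ_f(\log B)+O\big(C_fB^a(\log B)^d\big).
\]
If $D$ is large enough, there is such an $f$ for which no polynomial gives an error $o(B^a(\log B)^d)$.
\item If $J_0\in\cJ$, then the coefficient of degree $k$ of $Q_f$ is given by \eqref{eq:leading}. It is positive unless $c_{J_0}$ vanishes identically.
\end{enumerate}
\end{theorem}

So a power saving holds for all functions in the class exactly when $\cJ\supseteq\cZ$. The face $F$ may lie in a coordinate hyperplane. We do not determine the best value of $\eta$ in (i).

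Mitankin, Sch\"afer, Schindler and Wilsch \cite{MSSW} recently generalized \eqref{eq:PS} in another direction. They allow powers of logarithms and weaker errors in the box sums, save a small power of $\log B$, and keep the hypothesis on $F$. We do not treat their logarithmic weights. Formula \eqref{eq:PS} is also the input of \cite{PS2} and \cite{Bon}. Since Corollary \ref{cor:I} has the same uniformity in $f$, it can be substituted for \eqref{eq:PS} in such applications.

We give one application of Theorem \ref{thm:II}. Let $X$ be a smooth projective split toric variety over $\Q$ of Picard rank at least $2$. As in \cite{PS2}, group the Cox coordinates by degree into blocks $\bx_1,\dots,\bx_s$ of lengths $n_1,\dots,n_s$. The open set $X^\circ$ on which no block is zero maps to $\prod_i\mathbb P^{n_i-1}$. Let $W\subseteq\prod_i\mathbb P^{n_i-1}(\Q)$ be any subset. Let $f_W(\by)$ be the number of integer vectors $(\bx_1,\dots,\bx_s)$ that represent a point of $W$ and satisfy $|\bx_i|=y_i$ for all $i$.

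\begin{theorem}\label{thm:toric}
Let $H$ be the height attached to an ample torus invariant $\Q$-divisor on $X$ in \cite[\S6.3]{PS1}. Assume that $f_W$ satisfies Property II$_J$ for all proper subsets $J$, where $\varpi_i>1$ if $n_i\ge2$ and $\varpi_i=1$ if $n_i=1$. Then the number of points of $X^\circ(\Q)$ above $W$ with $H\le B$ is
\[
B^aQ(\log B)+O(B^{a-\eta})
\]
for some $\eta>0$ and some polynomial $Q$ of degree at most $k$. Here $a$ and $k$ belong to the polytope defined by \eqref{eq:height}. If $c_\emptyset>0$, then $\deg Q=k$.
\end{theorem}

The hypothesis holds for the multihomogeneous diagonal equations of \cite{BB} and the bihomogeneous systems of \cite{Sch}; see Remark \ref{rem:examples}. For the latter, \cite[Theorem 1.2]{PS2} treats the anticanonical height with the error term of \eqref{eq:PS}. For Campana points on $X$ itself, \cite[Theorem 1.2]{PS1} has already been strengthened by other methods \cite{SS,Moe}.

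As in \cite{BB,PS1}, our proofs use dissections into boxes and the positivity of $f$. Locally, Theorem \ref{thm:I} refines the classical bound for isotropic discrepancy by the $s$-th root of box discrepancy \cite[Chapter 2]{KN}. We use a Whitney-type dissection that subdivides only the variables occurring in the nearby facets. For Theorem \ref{thm:II} we do not compute $Q_f$. We show instead that high finite differences of $B^{-a}S^f(B)$, as a function of $\log B$, are very small. They are taken along the edges of simplicial cones, as in the usual proof that Ehrhart series are rational.

Section \ref{sec:prelim} introduces the measures we work with and contains a lemma on finite differences. Section \ref{sec:polytopes} collects estimates on polytopes. Theorem \ref{thm:I} and Corollary \ref{cor:I} are proved in Section \ref{sec:I}, Theorem \ref{thm:II} in Section \ref{sec:II}, and Theorem \ref{thm:toric} in Section \ref{sec:toric}.

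\subsection{Notation}
We put $L=\log B$. Norms and distances refer to the maximum norm. A box is a product of bounded intervals of any type, and $U_\bn=\bn+[0,1)^s$ for $\bn\in\Z_{\ge0}^s$. The unit mass at $x$ is $\delta_x$. Implied constants may depend on $\cP,\vp,\Delta,D$ and on auxiliary data fixed in the context. They never depend on $B$, and outside Theorem \ref{thm:toric} and Section \ref{sec:toric} they do not depend on $f$.

\section{Preliminaries}\label{sec:prelim}

We work in the coordinates $t_i=\log y_i$. Put $\mu_f=\sum_\by f(\by)\delta_{\log\by}$, so that $S^f(B)=\mu_f(L\cP)$. On $\R_{\ge0}^s$ let
\[
\lambda=\bigotimes_{i=1}^s\big(\delta_0+\varpi_ie^{\varpi_it_i}\,dt_i\big).
\]
Then $\lambda(\prod_i[0,T_i])=e^{\vp\cdot\mathbf T}$ and $V(B)=\lambda(L\cP)$. The push-forward of $\lambda$ under $\bt\mapsto(\lceil e^{t_i}\rceil)_i$ is the function
\[
f_0(\by)=\prod_iw_i(y_i),\qquad w_i(y)=y^{\varpi_i}-(y-1)^{\varpi_i}.
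\]
Since $\sum_{y\le B}w_i(y)=\lfloor B\rfloor^{\varpi_i}$, it satisfies Property I with $C_{f_0,M}=1$. It also satisfies Property 0 and all Properties II$_J$ with $D=\max_i\varpi_i$.

Write $\nabla_hT(L)=T(L)-T(L-h)$. We need an asymptotic form of Fr\'echet's characterization of polynomials.

\begin{lemma}\label{lem:diff}
Let $r\ge1$ and $\eta>0$. Let $T:(0,\infty)\to\R$ be measurable and locally bounded, with $T\ll1$ on $(0,2r+1]$. Assume that
\[
\nabla_{h_1}\cdots\nabla_{h_r}T(L)\ll e^{-\eta L}\qquad(L>r,\ \mathbf h\in[0,1]^r).
\]
Then $T(L)=Q(L)+O(e^{-\eta L})$ for $L>0$, where $Q$ is a polynomial of degree less than $r$. The implied constant depends only on $r$, $\eta$ and those in the hypotheses.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density supported in $[0,1/r]$, and let $\chi=\varphi^{*r}$. Write $(\delta_0-\chi)^{*r}=\delta_0-\xi*\chi$, where $\xi$ is a finite signed measure on $[0,r-1]$. Put $T_1=\xi*\chi*T$. Integrating the hypothesis against $\prod_j\chi(h_j)$ gives $T-T_1\ll e^{-\eta L}$ for $L>r$.

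Since $\int\varphi'=0$, integrating it against $\prod_j\varphi'(h_j)$ gives $(\varphi')^{*r}*T\ll e^{-\eta L}$ for $L>r$. Hence $T_1^{(r)}=\xi*(\varphi')^{*r}*T\ll e^{-\eta L}$ for $L\ge2r$. Integrating $r$ times from $\infty$ proves the claim for $L\ge2r$. It follows that $Q\ll1$ on $[2r,2r+1]$. So $Q$ has bounded coefficients, and the claim extends to $L<2r$.
\end{proof}

\section{Sums and integrals over polytopes}\label{sec:polytopes}

\begin{lemma}\label{lem:vertex}
Let $\Gamma$ be a polytope and $\rho$ an affine function that is nonnegative on $\Gamma$. Let $\psi$ be a convex function with $\psi\le0$ on the possibly empty set $\Gamma\cap\{\rho=0\}$. Then $\psi\le c\rho$ on $\Gamma$ for some $c>0$.
\end{lemma}

\begin{proof}
Choose $c$ so that the inequality holds at the vertices, and use convexity.
\end{proof}

We call a continuous function on $\R^s$ \emph{piecewise linear} if $\R^s$ is covered by finitely many polyhedral cones on each of which it is linear.

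\begin{lemma}\label{lem:sum}
Let $\Gamma\subseteq\R^s$ be a polytope and $\phi$ a piecewise linear function. Let $\beta=\max_\Gamma\phi$, and let $G\subseteq\Gamma$ be the finite union of polytopes on which this maximum is attained. For fixed $A,j\ge0$ and all $L\ge1$,
\[
\sum_{\bn\in\Z^s,\ \dist(\bn,L\Gamma)\le A}e^{\phi(\bn)}\big(1+\dist(\bn,LG)\big)^j\ll e^{\beta L}L^{\dim G}.
\]
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many polytopes on which $\phi$ is linear. On each of them $\beta-\phi\gg\dist(\cdot,G)$. This follows from Lemma \ref{lem:vertex} if the polytope meets $G$, and from compactness otherwise. As $\phi$ is Lipschitz and positively homogeneous, each $\bn$ in the sum satisfies
\[
\phi(\bn)\le\beta L-c\dist(\bn,LG)+O(1)
\]
for some $c>0$. For $x\ge1$ there are $O(L^{\dim G}x^s)$ lattice points within distance $x$ of $LG$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:V}
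For $B>1$ we have $V(B)=\sum_cB^cQ_c(\log B)$ with polynomials $Q_c$, where $c$ runs over the values of $\vp\cdot\bu$ at the vertices of $\cP$. The polynomial $Q_a$ has degree $k$. If $F$ lies in no coordinate hyperplane, its leading coefficient is $(s-1-k)!\,c_\cP$.
\end{lemma}

\begin{proof}
The measure $\lambda$ is the sum over all $J\subseteq\{1,\dots,s\}$ of the measures $\prod_{i\notin J}\varpi_ie^{\varpi_it_i}dt_i$ on $\{\bt\ge0:\bt_J=0\}$. Triangulate each face $\cP\cap\{\bu_J=0\}$ without new vertices. A maximal simplex with vertices $\bv_j$ contributes a positive multiple of the convolution of the functions $e^{(\vp\cdot\bv_j)L}$. This convolution has Laplace transform $\prod_j(z-\vp\cdot\bv_j)^{-1}$, so partial fractions give the first claim.

The pole at $z=a$ has order at most $k+1$ and a positive leading coefficient. The order is $k+1$ exactly when the simplex meets $F$ in dimension $k$. This happens for some simplex with $J=\emptyset$, so $\deg Q_a=k$. If $F$ lies in no coordinate hyperplane, it happens only for $J=\emptyset$.

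By the definition of $c_\cP$ in \cite[\S4]{PS1}, in the coordinates $\varpi_iu_i$ the section of $\cP$ at $\vp\cdot\bu=a-x$ has measure $c_\cP x^{s-1-k}+O(x^{s-k})$. The term $J=\emptyset$ is therefore
\[
B^aL^s\int_0^ae^{-Lx}\big(c_\cP x^{s-1-k}+O(x^{s-k})\big)\,dx\sim(s-1-k)!\,c_\cP B^aL^k.\qedhere
\]
\end{proof}

The next lemma serves for the lower bounds.

\begin{lemma}\label{lem:mass}
Let $G$ be a face of $\cP$ on which $\vp\cdot\bu$ has the constant value $\beta>0$. Let $J$ be the set of coordinates that vanish on $G$. There is $\eps>0$ such that for large $B$ the set
\[
E(B)=\{\by\in\N^s:y_j=1\ \forall j\in J,\ \ B^\eps\le y_j\le B^{1/\eps}\ \forall j\notin J\}
\]
satisfies $S^{f_0\mathbf 1_{E(B)}}(B)\gg B^\beta L^{\dim G}$.
\end{lemma}

\begin{proof}
Choose $\gg L^{\dim G}$ points $\bc\in LG$ at mutual distance at least $3$, with $c_j\asymp L$ for $j\notin J$. Consider the boxes given by $y_j=1$ for $j\in J$ and $e^{c_j-1}<y_j\le e^{c_j}$ for $j\notin J$. They are disjoint, and lie in $E(B)$ and in the range of summation. The sum of $f_0$ over each of them is $\gg e^{\vp\cdot\bc}=B^\beta$.
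\end{proof}

\section{Hyperbola method with optimal error term}\label{sec:I}

Put
\[
\rho_q(\bt)=L-\ell_q(\bt),\qquad\Lambda=2\max_{q\in\cK}\ell_q(1,\dots,1).
\]

\subsection{The upper bound}
We may assume that $C_{f,E}=1$. We must bound $\nu(L\cP)$, where $\nu=\mu_f-C_{f,M}\lambda$. Both $\mu_f(U_\bn)$ and $\lambda(U_\bn)$ are $O(e^{\vp\cdot\bn})$. Property I and inclusion--exclusion give
\begin{equation}\label{eq:box}
\nu(R)\ll e^{\vp\cdot\bn-\Delta\min_in_i}\qquad\text{for every box }R\subseteq U_\bn.
\end{equation}
The cube $U_\bn$ meets $L\cP$ if and only if $\bn\in L\cP$. For such $\bn$ put $\cK_\bn=\{q\in\cK:\rho_q(\bn)<\Lambda\}$. If $q\notin\cK_\bn$, then $\rho_q>0$ on $U_\bn$.

\begin{prop}\label{prop:local}
If $\cK_\bn\ne\emptyset$, then there is a separated set $\cM\subseteq\cK_\bn$ such that
\[
\nu(U_\bn\cap L\cP)\ll e^{\vp\cdot\bn-\Delta(\min_in_i)/m(\cM)}\,(1+\min_in_i)^{|\cM|-1}.
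\]
\end{prop}

\begin{proof}
Let $m=\max_{q\in\cK_\bn}|\supp\ell_q|$. Choose a separated $\cM\subseteq\cK_\bn$ with $m(\cM)=m$ and $|\cM|$ maximal. If $m=1$, then $U_\bn\cap L\cP$ is a box and \eqref{eq:box} applies. So let $m\ge2$.

The claim is trivial if $\min_in_i\ll1$. If $\cP_{\cK_\bn}$ is empty or contained in $\{u_i=0\}$, then Lemma \ref{lem:vertex} gives $n_i\ll\sum_{q\in\cK_\bn}\rho_q(\bn)\ll1$. We may thus assume that $\min_in_i\ge1$, and that $\cP_{\cK_\bn}$ contains a point with positive coordinates. In particular, $\lambda$ has density $O(e^{\vp\cdot\bn})$ on $U_\bn$. Define $N$ by $2^{-N}=e^{-\Delta\min_in_i}$. For $\cN\subseteq\cK$ let $\supp\cN$ be the union of the supports of the forms $\ell_q$, $q\in\cN$, and let $\rk\cN$ be the rank of these forms.

\emph{Step 1: the dissection.} We construct half-open boxes $R$, each with a level and a set $\cK(R)\subseteq\cK_\bn$. The only box of level $0$ is $U_\bn$, with $\cK(U_\bn)=\cK_\bn$. Let $\bt_R\in R$ be the lower corner of $R$. Call $R$ \emph{undecided} if $\bt_R\in L\cP$ and $\cK(R)\ne\emptyset$, and \emph{decided} otherwise. An undecided box $R$ of level $h$ is bisected in all directions in $\supp\cK(R)$. Each resulting box $R'$ has level $h+1$, and
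\[
\cK(R')=\{q\in\cK(R):\rho_q(\bt_{R'})<\Lambda2^{-h-1}\}.
\]
When an index $q$ is tested on a box of level $h$, the sides of that box in the directions $\supp\ell_q$ have length $2^{-h}$. So $\rho_q$ varies by at most $\Lambda2^{-h-1}$ on it. Consequently, for a box $R$ of level $h$:
\begin{enumerate}[label=(\alph*)]
\item if $q\notin\cK(R)$, then $\rho_q\ge\Lambda2^{-h-1}$ on $R$;
\item if $R$ is undecided and $q\in\cK(R)$, then $|\rho_q|\le\Lambda2^{-h}$ on $R$.
\end{enumerate}
The decided boxes are pairwise disjoint. Each of them is either disjoint from $L\cP$ or, by (a), contained in $L\cP$. By (b) they cover $U_\bn$ up to a $\lambda$-null set, on which $\nu$ is a nonnegative measure.

Since $\nu\ge-\lambda$, estimate \eqref{eq:box} gives $\nu(R)\ge-ce^{\vp\cdot\bn}\min\{\vol R,2^{-N}\}$ for a constant $c$. Summing over decided boxes yields lower bounds for both $\nu(U_\bn\cap L\cP)$ and $\nu(U_\bn\smallsetminus L\cP)$. The sum of these two numbers is $O(e^{\vp\cdot\bn}2^{-N})$. Each undecided box is cut into at most $2^s$ boxes, and $U_\bn$ is undecided. Therefore
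\[
\nu(U_\bn\cap L\cP)\ll e^{\vp\cdot\bn}\,\Theta,\qquad\Theta=\sum_{R\text{ undecided}}\min\{\vol R,2^{-N}\}.
\]
It remains to show that $\Theta\ll2^{-N/m}(1+N)^{|\cM|-1}$.

\emph{Step 2: boxes of one type.} Let $R$ be undecided of level $h$, and let $R_0\supseteq\dots\supseteq R_h=R$ be the boxes of levels $0,\dots,h$ that contain it. The \emph{type} of $R$ is the chain $\cN_0\supseteq\dots\supseteq\cN_h$, where $\cN_j=\cK(R_j)$. Put
\[
\sigma=\sum_{j=0}^h|\supp\cN_j|,\qquad r=\sum_{j=0}^h\rk\cN_j.
\]
The boxes of a given type are disjoint, and each has volume at least $2^{-\sigma}$. Their union has volume $O(2^{-r})$. To see this, choose a basis among the forms indexed by $\cN_h$, extend it successively to bases for $\cN_{h-1},\dots,\cN_0$, and apply (b) on $R_j$ to the forms chosen at stage $j$. Hence, as $m\ge2$, the contribution of this type to $\Theta$ is
\begin{equation}\label{eq:type}
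\ll2^{-r}\min\{1,2^{\sigma-N}\}\le2^{-N/m}\,2^{-(r-\sigma/m)}\,2^{-|\sigma-N|/m}.
\end{equation}

\emph{Step 3: summation over types.} We have $r-\sigma/m=\sum_j\gamma(\cN_j)$, where
\[
\gamma(\cN)=\rk\cN-|\supp\cN|/m.
\]
Any basis chosen from $\cN$ has the same total support as $\cN$. So for $\cN\subseteq\cK_\bn$ either $\gamma(\cN)\ge1/m$ or $\gamma(\cN)=0$.

Suppose that $\gamma(\cN)=0$. Then the forms in a basis have disjoint supports of size $m$. Any further form of $\cN$ would be a combination of them with nonnegative coefficients. Evaluating at a point of $\cP_\cN$ shows that the coefficients have sum $1$, so the corresponding inequality would be redundant. Thus $\cN$ equals the basis.

Suppose in addition that $\cN$ is not separated. Since $\cP_\cN$ is convex and contains a point with positive coordinates, there is $q'\notin\cN$ with $\ell_{q'}=1$ on $\cP_\cN$. If $\cN_j=\cN_{j'}=\cN$ in the type of $R$, then (a), Lemma \ref{lem:vertex} and (b) give
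\[
2^{-j}\ll\rho_{q'}(\bt_R)\ll\sum_{q\in\cN}\rho_q(\bt_R)\ll2^{-j'}.
\]
So such a set occurs only $O(1)$ times in the type of any box.

A type is determined by the distinct sets occurring in it, for which there are $O(1)$ choices, and by their multiplicities. At most $|\cM|$ of the distinct sets are separated with $\gamma=0$, because they have distinct cardinalities at most $|\cM|$. Fix the multiplicities of all other sets. Each value of $\sigma$ then arises at most $\sigma^{|\cM|-1}$ times, and
\[
\sum_{\sigma\ge1}\sigma^{|\cM|-1}2^{-|\sigma-N|/m}\ll(1+N)^{|\cM|-1}.
\]
Finally, the sum of $2^{-(r-\sigma/m)}$ over the multiplicities that we fixed is $O(1)$, since each of them is either bounded or belongs to a set with $\gamma\ge1/m$. Together with \eqref{eq:type} this gives the required bound for $\Theta$.
\end{proof}

We now sum over $\bn$. If $\cM\subseteq\cK_\bn$ is separated, then $\dist(\bn,L\cP_\cM)\ll1$ by Lemma \ref{lem:vertex}. So the cubes with $\cK_\bn\neq\emptyset$ contribute
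\begin{equation}\label{eq:global}
\ll\sum_{\cM\text{ separated}}\ \sum_{i=1}^s\ \sum_{\dist(\bn,L\cP_\cM)\ll1}e^{\phi_{\cM,i}(\bn)}(1+n_i)^{|\cM|-1}.
\end{equation}
If $\cK_\bn=\emptyset$, then $U_\bn\subseteq L\cP$ and $\nu(U_\bn)\ll\sum_ie^{\vp\cdot\bn-\Delta n_i}$. For each $i$ choose $i'\ne i$ and sum over $n_{i'}$ first. This geometric series is dominated by its term at the last lattice point $\bn'$ of $L\cP$ on the line, and $\cK_{\bn'}\ne\emptyset$. That term is at most $e^{\phi_{\{q\},i}(\bn')}$ for $q\in\cK_{\bn'}$. Hence \eqref{eq:global} bounds $\nu(L\cP)$.

Apply Lemma \ref{lem:sum} to the inner sum in \eqref{eq:global}, and write $G=G_{\cM,i}$. If $G=\emptyset$, the sum is $O(B^b)$. If $\emptyset\ne G\subseteq\{u_i=0\}$, then $n_i\le\dist(\bn,LG)$ and the sum is $O(B^bL^{\dim G})$. Here $\dim G\le\dim G_{\{q\},i}\le\kappa$ for $q\in\cM$. In the remaining case we use $n_i\ll L$ and obtain $O(B^bL^{\dim G+|\cM|-1})$. This proves the asymptotic formula in Theorem \ref{thm:I}.

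\subsection{Optimality}
The next lemma is the counterpart of Proposition \ref{prop:local}.

\begin{lemma}\label{lem:osc}
Let $\cM$ be separated and $m=m(\cM)$. For every sufficiently small $\eps>0$ there is a measurable $\omega:\R^s\to[-1,1]$, supported in $[-1,1]^s$, such that $\int_R\omega\ll\eps$ for every box $R$, and
\[
\int_{\ell_q(\bx)\le0\ \forall q\in\cM}\omega(\bx)\,d\bx\gg\eps^{1/m}(\log(1/\eps))^{|\cM|-1}.
\]
The implied constants are independent of $\eps$ and $R$.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth, supported in $[-2,2]$, and equal to a positive multiple of $x^{m-1}$ on $[-1,1]$. Scale it so that $\psi=\Psi^{(m)}$ satisfies $|\psi|\le1$. Then $\psi$ vanishes outside $1<|x|<2$, and $\int_{-\infty}^0\psi>0$. Let $N=\lceil m^{-1}\log_2(1/\eps)\rceil$. For $\bx\in[-1,1]^s$ put
\[
\omega(\bx)=\sum_{\mathbf j}\prod_{q\in\cM}\psi\big(2^{j_q}\ell_q(\bx)\big).
\]
The sum is over integers $j_q\ge j_0$ with $\sum_qj_q=N$, where $j_0$ is a large constant. At each point at most one summand is nonzero, so $|\omega|\le1$.

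The forms $\ell_q$ involve disjoint sets of $m$ variables. Hence the integral of a summand over a box $R\subseteq[-1,1]^s$ is $2^{-mN}$ times a linear combination of the values of $\prod_q\Psi(2^{j_q}\ell_q(\bx))$ at the corners of $R$. The coefficients are bounded and independent of $\mathbf j$. If $m\ge2$, then $\sum_{j\in\Z}|\Psi(2^jx)|\ll1$ uniformly in $x$. If $m=1$, there is only one summand. In both cases $\int_R\omega\ll2^{-mN}\le\eps$.

The integral of a summand over $\{\ell_q\le0\ \forall q\in\cM\}$ is a fixed positive multiple of
\[
\prod_{q\in\cM}\int_{-\infty}^0\psi(2^{j_q}x)p_q(x)\,dx,
\]
where $p_q$ is the density of the push-forward under $\ell_q$ of Lebesgue measure on $[-1,1]^{\supp\ell_q}$. This density is continuous and positive at $0$. So the product is $\gg2^{-N}$ if $j_0$ is large. There are $\gg N^{|\cM|-1}$ summands, which proves the lemma.
\end{proof}

Let $(\cM,i)$ attain the maximum defining $\kappa$, and put $G=G_{\cM,i}$. Since $\Delta<\varpi_i$, we have $b>0$. We shall construct a real function $g$ with $|g|\le f_0$ such that
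\begin{equation}\label{eq:g}
\sum_{y_j\le B_j\ \forall j}g(\by)\ll B_i^{-\Delta}\prod_jB_j^{\varpi_j},\qquad\limsup_{B\to\infty}\frac{S^g(B)}{B^bL^\kappa}>0.
\end{equation}
Then $f_0$ and $f_0+g$ both satisfy Property I with $C_{f,M}=1$. At least one of them has the property claimed in Theorem \ref{thm:I}.

If $G\subseteq\{u_i=0\}$, then $\kappa=\dim G$ and $\vp\cdot\bu=b$ on $G$. The function $g=f_0\mathbf 1_{\{y_i=1\}}$ satisfies \eqref{eq:g}, by $\Delta<\varpi_i$ and Lemma \ref{lem:mass}.

Assume now that $G\not\subseteq\{u_i=0\}$. By the maximality of $b$ we have $u_i=\min_ju_j$ on $G$. So all coordinates are positive on the relative interior of $G$. Let $G'$ be a polytope of dimension $\dim G$ inside that relative interior, and let $\bu^0\in G'$. Let $\bu^*$ be a point as in the definition of a separated set. For a large constant $A$ and large $B$, choose $\gg L^{\dim G}$ \emph{centres}
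\[
\bc\in LG'+A(\bu^*-\bu^0)
\]
at mutual distance at least $3$. They satisfy $c_j\asymp L$ for all $j$, and
\begin{gather*}
\min_jc_j=c_i+O(1),\qquad\phi_{\cM,i}(\bc)=bL+O(1),\\
\rho_q(\bc)=0\quad(q\in\cM),\qquad\rho_q(\bc)\ge\Lambda\quad(q\notin\cM).
\end{gather*}
For the last inequality, note that $\rho_q(\bc)=A(1-\ell_q(\bu^*))$ if $\ell_q=1$ on $G$, and $\rho_q(\bc)\gg L$ otherwise. Let $\omega_\bc$ be the function of Lemma \ref{lem:osc} with $\eps=e^{-\Delta c_i}$.

Do this for each member of a sequence $B^{(1)}<B^{(2)}<\cdots$ that grows sufficiently fast. Then all centres have mutual distance at least $3$. For a small constant $\gamma>0$, the signed measure
\[
\xi=\gamma\sum_\bc e^{\vp\cdot\bc}\omega_\bc(\bt-\bc)\,d\bt
\]
satisfies $|\xi|\le\lambda$. Let $g$ be its push-forward under $\bt\mapsto(\lceil e^{t_j}\rceil)_j$, so that $|g|\le f_0$.

The box sum in \eqref{eq:g} is the $\xi$-measure of $\prod_j[0,\log\lfloor B_j\rfloor]$. By Lemma \ref{lem:osc} it is
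\[
\ll\sum_{c_j\le1+\log B_j\ \forall j}e^{\vp\cdot\bc-\Delta c_i}\ll B_i^{-\Delta}\prod_jB_j^{\varpi_j},
\]
because the linear form in the exponent has positive coefficients.

Now take $B=B^{(l)}$. The centres belonging to later members of the sequence contribute nothing to $S^g(B)$, and those belonging to earlier members contribute $o(B^b)$. Let $\bc$ belong to $B^{(l)}$. Inside $\bc+[-2,2]^s$, the polytope $L\cP$ is given by $\ell_q(\bt-\bc)\le0$ for $q\in\cM$. Replacing each $t_j$ by $\log\lceil e^{t_j}\rceil$ moves a point of this cube by $O(e^{-c_i})$. So $\bc$ contributes
\[
\gamma e^{\vp\cdot\bc}\Big(\int_{\ell_q\le0\ \forall q\in\cM}\omega_\bc+O(e^{-c_i})\Big)\gg e^{\phi_{\cM,i}(\bc)}L^{|\cM|-1}\gg B^bL^{|\cM|-1},
\]
where we used $\Delta<1$. Summing over $\bc$ gives \eqref{eq:g}, and Theorem \ref{thm:I} follows.

\begin{proof}[Proof of Corollary \ref{cor:I}]
On $\cP$ we have $\phi_{\cM,i}\le a$, with equality exactly on $F_{\{i\}}$. Moreover $F\subseteq\cP_{\{q\}}$ for some $q$, since otherwise a relative interior point of $F$ could be scaled up within $\cP$. This gives the claims on $b$ and $\kappa$. If $F$ lies in no coordinate hyperplane, then either $b<a$ or $\kappa\le k-1$. The last claim now follows from Lemma \ref{lem:V}.
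\end{proof}

\section{Hyperbola method with power saving}\label{sec:II}

In this section we prove Theorem \ref{thm:II}. We may assume that $C_f=1$. Let $f$ satisfy Properties 0 and II$_J$. Letting $B_i\to\infty$ for $i\notin J$ in Property 0 gives
\begin{equation}\label{eq:cJ}
\sum_{y_i\le B_i\ \forall i\in J}c_J(\by_J)\le\prod_{i\in J}B_i^{\varpi_i}.
\end{equation}
Define a measure and a piecewise linear function on $\R^s$ by
\begin{gather*}
\mu_J=\sum_{\by_J}c_J(\by_J)\,\delta_{\log\by_J}\otimes\prod_{i\notin J}\varpi_ie^{\varpi_it_i}dt_i,\\
\theta_J(\bu)=\max\Big\{0,\ \frac\Delta{s+1}\min_{i\notin J}u_i-(D+1)\sum_{i\in J}u_i\Big\}.
\end{gather*}
The variables $t_i$, $i\notin J$, range over all of $\R$. Note that
\begin{equation}\label{eq:theta}
\theta_{Z(\bu)}(\bu)>0\qquad\text{for all }\bu\in F.
\end{equation}

\begin{lemma}\label{lem:convex}
Let $f$ satisfy Properties 0 and II$_J$, and fix $A>0$. For $\bn\in\Z_{\ge0}^s$ and every convex Borel set $E\subseteq\bn+[-A,A]^s$,
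\[
\mu_f(E)-\mu_J(E)\ll e^{\vp\cdot\bn-\theta_J(\bn)}.
\]
\end{lemma}

\begin{proof}
Both terms are $O(e^{\vp\cdot\bn})$ by Property 0 and \eqref{eq:cJ}. So we may assume that $M=\min_{i\notin J}n_i$ is large. Put $\eps=e^{-\Delta M/(s+1)}$, $p=s-|J|$ and $Y=\prod_{i\notin J}e^{\varpi_in_i}$.

Fix $\by_J$, and cover the corresponding slice of $E$ by a grid of mesh $\eps$ in $\R^p$. The slice meets $O(\eps^{-p})$ cubes. As it is convex, it contains all but $O(\eps^{1-p})$ of them. By II$_J$, the two measures of each cube differ by $O(Y\langle\by_J\rangle^De^{-\Delta M})$. Both measures are nonnegative, so on the slice they differ by
\[
\ll Y\big(\eps\,c_J(\by_J)+\eps^{-p}\langle\by_J\rangle^De^{-\Delta M}\big)\le Y\eps\big(c_J(\by_J)+\langle\by_J\rangle^D\big).
\]
Now sum over $y_i\le e^{n_i+A}$ for $i\in J$, using \eqref{eq:cJ}.
\end{proof}

\subsection{Proof of part (i)}
Triangulate $\cP$, and so write it as a finite disjoint union of relatively open simplices. Let $\Sigma$ be one of them. Number its vertices $\bv_1,\dots,\bv_p$ so that exactly $\bv_1,\dots,\bv_r$ lie in $F$. Then $r\le k+1$. Put
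\[
T(L)=e^{-aL}\mu_f(L\Sigma).
\]
It suffices to show that $T(L)$ is a polynomial of degree at most $k$, up to an error $O(e^{-\eta L})$. If $r=0$, then $T(L)\ll e^{-\eta L}$ by Property 0 and Lemma \ref{lem:sum}. For $r\ge1$ we apply Lemma \ref{lem:diff}. Its boundedness hypotheses follow from Property 0, so we only have to estimate the differences.

Let $L>r$ and $\mathbf h\in[0,1]^r$. Every point of $L\Sigma$ is uniquely of the form $\sum_jx_j\bv_j$ with $x_j>0$ and $\sum_jx_j=L$. For $A\subseteq\{1,\dots,r\}$ let $E_A\subseteq L\Sigma$ be the convex set defined by
\[
x_j>h_j\quad(j\in A),\qquad x_j\le h_j\quad(j\in\{1,\dots,r\}\smallsetminus A).
\]
For $I\subseteq\{1,\dots,r\}$ we have
\[
\Big(L-\sum_{j\in I}h_j\Big)\Sigma+\sum_{j\in I}h_j\bv_j=\bigsqcup_{A\supseteq I}E_A.
\]
Define commuting operators on measures by $(\tau_j\mu)(E)=e^{ah_j}\mu(E-h_j\bv_j)$. The last display shows that
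\[
T\Big(L-\sum_{j\in I}h_j\Big)=e^{-aL}\sum_{A\supseteq I}\Big(\prod_{j\in I}\tau_j\,\mu_f\Big)(E_A).
\]
Taking the alternating sum over $I$, we obtain the identity
\begin{equation}\label{eq:key}
\nabla_{h_1}\cdots\nabla_{h_r}T(L)=e^{-aL}\sum_A\Big(\prod_{j\in A}(1-\tau_j)\,\mu_f\Big)(E_A).
\end{equation}

Fix $A$. Let $\cZ_A$ be the set of $J\in\cZ$ such that $J\subseteq Z(\bv_j)$ for some $j\in A$. For such $J$ and $j$ we have $\tau_j\mu_J=\mu_J$, because $\vp\cdot\bv_j=a$. So we may replace $\mu_f$ by $\mu_f-\mu_J$ in the term indexed by $A$. Lemma \ref{lem:convex}, applied to translates of $E_A\cap U_\bn$, gives
\[
\Big(\prod_{j\in A}(1-\tau_j)\,\mu_f\Big)(E_A\cap U_\bn)\ll e^{\phi_A(\bn)},\qquad\phi_A(\bu)=\vp\cdot\bu-\max_{J\in\cZ_A}\theta_J(\bu).
\]
If $\cZ_A$ is empty, we read the maximum as $0$ and use Property 0.

Let $\Gamma_A$ be the convex hull of the $\bv_j$ with $j\in A$ or $j>r$. If there is no such $j$, then $E_A=\emptyset$ because $L>r$. Otherwise $E_A$ lies within distance $O(1)$ of $L\Gamma_A$.

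We claim that $\phi_A(\bu)<a$ for every $\bu\in\Gamma_A$. This is clear if $\bu\notin F$. If $\bu\in F$, then $\bu$ is a convex combination of the $\bv_j$ with $j\in A$. Any $\bv_j$ with a positive coefficient satisfies $Z(\bu)\subseteq Z(\bv_j)$. Thus $Z(\bu)\in\cZ_A$, and the claim follows from \eqref{eq:theta}.

As $\Gamma_A$ is compact, $\max_{\Gamma_A}\phi_A<a$. By Lemma \ref{lem:sum}, the right side of \eqref{eq:key} is $O(e^{-\eta L})$ for some $\eta>0$ depending only on $\cP,\vp,\Delta,D$. Lemma \ref{lem:diff} now proves (i).

\begin{remark}
This argument uses only that $\cP$ is a polytope in $\R_{\ge0}^s$ with $a>0$. So (i) holds for $\mu_f(L\cP)$ for every such polytope, including those defined by inequalities with negative coefficients.
\end{remark}

\subsection{Proof of part (ii)}
Let $\cG=\{J\in\cZ:\dim F_J>d\}$, which is a subset of $\cJ$. If $J\in\cG$ and $J'\in\cZ$, then $J\cap J'\in\cG$. For any function $f$ satisfying II$_J$ put
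\[
f_J(\by)=c_J(\by_J)\prod_{i\notin J}w_i(y_i).
\]
Let $J\in\cG$, $J'\in\cZ$ and $I=J\cap J'$. As in \cite[Lemma 2.2]{BB}, we divide II$_I$ by $\prod_{i\notin J}B_i^{\varpi_i}$ and let these $B_i$ tend to infinity. This gives
\begin{equation}\label{eq:inherit}
\sum_{y_i\le B_i\ \forall i\in J\smallsetminus I}c_J(\by_J)=\Big(c_I(\by_I)+O\big(\langle\by_I\rangle^D(\min_{i\in J\smallsetminus I}B_i)^{-\Delta}\big)\Big)\prod_{i\in J\smallsetminus I}B_i^{\varpi_i},
\end{equation}
with no error term if $I=J$. Multiply by $\prod_{i\in J'\smallsetminus J}w_i(y_i)\prod_{i\notin J\cup J'}\lfloor B_i\rfloor^{\varpi_i}$, and bound $c_I$ by \eqref{eq:cJ}. We find that $f_J$ satisfies II$_{J'}$, with a constant $O(1)$ and with $D+\max_i\varpi_i$ in place of $D$, and that
\[
(f_J)_{J'}=f_{J\cap J'}.
\]
We enlarge $D$ accordingly. By \eqref{eq:cJ}, $f_J$ also satisfies Property 0. Hence part (i) applies to $f_J$ for every $J\in\cG$. It therefore suffices to prove $S^g(B)\ll B^aL^d$ for
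\[
g=f+\sum_{\emptyset\ne\mathcal S\subseteq\cG}(-1)^{|\mathcal S|}f_{\bigcap\mathcal S}.
\]

Let $J'\in\cG$. All functions on the right satisfy II$_{J'}$, and their main terms cancel. Indeed,
\[
\sum_{\mathcal S\subseteq\cG}(-1)^{|\mathcal S|}f_{\bigcap(\mathcal S\cup\{J'\})}=0,
\]
as one sees by pairing the sets $\mathcal S$ that differ only in the element $J'$. Applying Lemma \ref{lem:convex} to each of these functions, we obtain
\[
\mu_g(U_\bn\cap L\cP)\ll e^{\phi(\bn)},\qquad\phi(\bu)=\vp\cdot\bu-\max_{J'\in\cG}\theta_{J'}(\bu),
\]
where an empty maximum is again $0$. On $\cP$ we have $\phi\le a$. By \eqref{eq:theta}, equality forces $\bu\in F$ and $Z(\bu)\notin\cG$. Then $\bu$ lies in the face $F_{Z(\bu)}$, which has dimension at most $d$. Lemma \ref{lem:sum} gives the required bound.

For the optimality, choose $J^*\in\cZ\smallsetminus\cJ$ with $\dim F_{J^*}=d$. The coordinates vanishing on $F_{J^*}$ are exactly those in $J^*$. Let $\eps$ and $E(B)$ be given by Lemma \ref{lem:mass} for this face. Put $E=\bigcup_lE(B^{(l)})$ for a rapidly growing sequence $B^{(l)}$, and now let $g=f_0\mathbf 1_E$.

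We check that $g$ satisfies II$_J$ with $c_J=0$ for every proper subset $J\ne J^*$, if $D$ is large. If there is $i\in J^*\smallsetminus J$, then $y_i=1$ on $E$. The sum in II$_J$ is then at most $\langle\by_J\rangle^DB_i^{-\varpi_i}\prod_{j\notin J}B_j^{\varpi_j}$. Otherwise there is $i\in J\smallsetminus J^*$. On $E$ all coordinates are at most $y_i^{1/\eps^2}$, so the sum is at most $\langle\by_J\rangle^D$. Both bounds suffice, because $\Delta<\min_j\varpi_j$.

Thus $f_0+g$ satisfies the hypotheses of (ii). Suppose that it admits an asymptotic formula with error $o(B^aL^d)$. Since (i) applies to $f_0$, we get $S^g(B)=B^aQ(L)+o(B^aL^d)$ for a polynomial $Q$. Let $\eps'>0$ be small. For $B=(B^{(l)})^{\eps'}$, the range of summation misses all $E(B^{(l')})$ with $l'\ge l$. So $S^g(B)=o(B^a)$ along these values, which forces $Q(L)=o(L^d)$. This contradicts Lemma \ref{lem:mass} at $B=B^{(l)}$.

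\subsection{The leading constant}
Let $\Pi$ be the linear space parallel to $F$, and let $\Pi'$ be its orthogonal complement in $\{\bt:\bt_{J_0}=0\}$. Both carry Euclidean measure, and a point has volume $1$. Let $\cK_F$ be the set of $q$ with $\ell_q=1$ on $F$. For $\by\in\N^{J_0}$ we extend $\log\by$ by zeros to a vector in $\R^s$. We show that if $J_0\in\cJ$, then the coefficient of degree $k$ of $Q_f$ is
\begin{equation}\label{eq:leading}
\vol_k(F)\prod_{i\notin J_0}\varpi_i\sum_{\by\in\N^{J_0}}c_{J_0}(\by)\int_{\substack{\bz\in\Pi'\\ \ell_q(\bz+\log\by)\le0\ \forall q\in\cK_F}}e^{\vp\cdot\bz}\,d\bz.
\end{equation}

For $J\in\cZ\smallsetminus\{J_0\}$ the face $F_J$ is a proper face of $F$. Hence $d<k$ in case (ii), and in both cases the coefficient is the limit of $S^f(B)/(B^aL^k)$. The function $\theta_{J_0}$ is positive on the relative interior of $F$. So Lemmas \ref{lem:convex} and \ref{lem:sum} give
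\[
S^f(B)=\mu_{J_0}(L\cP)+o(B^aL^k),\qquad\mu_{J_0}(L\cP)\ll B^aL^k.
\]
Fix $\bv$ in the relative interior of $F$. The substitution $\bt=L\bv+L\bx+\bz+\log\by$, with $\bx\in\Pi$ and $\bz\in\Pi'$, shows that $\mu_{J_0}(L\cP)/(B^aL^k)$ equals
\[
\prod_{i\notin J_0}\varpi_i\sum_\by c_{J_0}(\by)\int_{\Pi'}e^{\vp\cdot\bz}\vol_k\Big\{\bx\in\Pi:\bv+\bx+\frac{\bz+\log\by}L\in\cP\Big\}\,d\bz.
\]
The volume is uniformly bounded. It vanishes unless $\ell_q(\bz+\log\by)\le0$ for all $q\in\cK_F$, and in that case it tends to $\vol_k(F)$ as $L\to\infty$. Fatou's lemma shows that \eqref{eq:leading} is finite, and dominated convergence shows that it is the limit.

Finally, the projection $\bv'$ of $\bv$ to $\Pi'$ satisfies $\ell_q(\bv')=1$ for all $q\in\cK_F$. So each domain of integration in \eqref{eq:leading} contains a neighbourhood of $-x\bv'$ for large $x$, and each integral is positive. This proves (iii).

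\section{Points on subvarieties of toric varieties}\label{sec:toric}

Call a nonnegative function \emph{regular} if it satisfies II$_J$ for all proper subsets $J$, for some $\Delta$, $D$ and $C_f$. Here we also allow functions of one variable. Property 0 follows from II$_\emptyset$ after enlarging $C_f$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A product of regular functions in disjoint sets of variables is regular.
\item Let $f$ be regular, and let $\xi:\N^s\to\R$ satisfy $\sum_\bd|\xi(\bd)|\prod_id_i^{\eps-\varpi_i}<\infty$ for some $\eps>0$. If
\[
f^*(\by)=\sum_{d_i\mid y_i\ \forall i}\xi(\bd)f(y_1/d_1,\dots,y_s/d_s)
\]
is nonnegative, then it is regular, with $c^*_\emptyset=c_\emptyset\sum_\bd\xi(\bd)\prod_id_i^{-\varpi_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), multiply the asymptotic formulas. The functions $c_J$, and any factor all of whose variables are fixed, grow at most polynomially by \eqref{eq:cJ} and Property 0.

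For (ii), we may assume that $\eps\le\Delta$. Fix $J$ and $\by_J$, and let $\bd$ satisfy $d_i\mid y_i$ for $i\in J$. Write the sum of $f(y_1/d_1,\dots,y_s/d_s)$ over the multiples $y_i\le B_i$ of $d_i$, $i\notin J$, as
\[
\big(c_J((y_i/d_i)_{i\in J})+\mathcal E\big)\prod_{i\notin J}(B_i/d_i)^{\varpi_i}.
\]
Then
\[
\mathcal E\ll\langle\by_J\rangle^D\big(\min_{i\notin J}B_i/d_i\big)^{-\eps}\prod_{i\in J}(y_i/d_i)^{\varpi_i}.
\]
This follows from II$_J$ if the minimum is at least $1$. Otherwise the sum is empty, and it follows from \eqref{eq:cJ}. Now use $(\min B_i/d_i)^{-\eps}\le(\min B_i)^{-\eps}\prod_id_i^\eps$, multiply by $\xi(\bd)$ and sum over $\bd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
For a maximal cone $\sigma$ of the fan of $X$, let $I_\sigma$ be the set of $i$ such that some ray belonging to the block $\bx_i$ lies outside $\sigma$. Let $r$ be the Picard rank of $X$. We use the following facts from \cite[\S6]{PS1} and \cite[\S2]{PS2}.
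\begin{itemize}
\item Each point of $X(\Q)$ is represented by exactly $2^r$ integer vectors satisfying $\gcd_\sigma\big(\prod_{i\in I_\sigma}\gcd(\bx_i)\big)=1$, and every such vector represents a point.
\item The height of that point is
\begin{equation}\label{eq:height}
H=\max_\sigma\prod_{i=1}^s|\bx_i|^{\alpha_{i,\sigma}},
\end{equation}
where the $\alpha_{i,\sigma}\ge0$ define a bounded polytope.
\item On $X^\circ$, the indicator function of the coprimality condition is $\sum_{d_i\mid\bx_i\,\forall i}\mu_X(\bd)$ for a multiplicative function $\mu_X$. The value $\mu_X(p^{e_1},\dots,p^{e_s})$ is independent of the prime $p$. It vanishes unless $\mathbf e=0$, or $\mathbf e\in\{0,1\}^s$ has support meeting every $I_\sigma$.
\end{itemize}
Thus our counting function is $2^{-r}S^{f^*}(B)$, where $f^*\ge0$ is formed from $f_W$ and $\xi=\mu_X$ as in Lemma \ref{lem:regular}(ii).

If $n_i=1$, then $i\notin I_\sigma$ for any $\sigma$ containing the corresponding ray. So a set $J$ that meets every $I_\sigma$ has at least two elements, or contains an index with $n_i\ge2$. In both cases $\sum_{i\in J}\varpi_i>1$. Hence the Euler product for $\sum_\bd|\mu_X(\bd)|\prod_id_i^{\eps-\varpi_i}$ converges for small $\eps>0$. Therefore $f^*$ is regular, and Theorem \ref{thm:II}(i) gives the asymptotic formula.

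Consider the Euler factor at $p$ of $\sum_\bd\mu_X(\bd)\prod_id_i^{-\varpi_i}$. It is the probability that the coprimality condition holds at $p$, when the blocks are divisible by $p$ independently with probabilities $p^{-\varpi_i}$. So it is at least $\prod_i(1-p^{-\varpi_i})>0$. If $c_\emptyset>0$, it follows that $c^*_\emptyset>0$. Then \eqref{eq:inherit}, which applies to $f^*$ with $I=\emptyset$ and $J=J_0$, shows that $c^*_{J_0}$ does not vanish identically. By Theorem \ref{thm:II}(iii), $\deg Q=k$.
\end{proof}

\begin{remark}\label{rem:examples}
A block subject to no condition contributes the regular factor $(2y_i+1)^{n_i}-(2y_i-1)^{n_i}$ to $f_W$, with $\varpi_i=n_i$. By Lemma \ref{lem:regular}(i), one may impose conditions of the following two kinds on disjoint groups of blocks. By Lemma \ref{lem:regular}(ii), it does not matter whether regularity was established for primitive vectors or for all integer vectors, as $\varpi_i>1$ in both cases.

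The first kind is an equation $\sum_{j=0}^na_j(x_{1,j}\cdots x_{l,j})^h=0$ with nonzero integer coefficients and nonzero variables. Here $n\ge n_0(h)$, the least even integer for which $\int_0^1|\sum_{x\le P}e^{2\pi i\alpha x^h}|^{n_0(h)}d\alpha\ll_\eps P^{n_0(h)-h+\eps}$. Regularity with $\varpi_i=n+1-h$ is established in the proof of \cite[Theorem 1.1]{BB}.

The second kind is a system of $R$ bihomogeneous equations in $\bx_1,\bx_2$ of bidegree $(h_1,h_2)$, with $h_i\ge2$, $n_i\ge Rh_i+2$ and
\[
n_1+n_2-\max\{\dim V_1^*,\dim V_2^*\}>3\cdot2^{h_1+h_2}h_1h_2R^3.
\]
Here $V_i^*$ is the affine locus where the Jacobian with respect to $\bx_i$ has rank less than $R$. One restricts to the open set of \cite[Theorem 1.1]{Sch}. Regularity with $\varpi_i=n_i-Rh_i$ is established in the proof of that theorem \cite[\S9]{Sch}.
\end{remark}

\end{document}
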